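\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{ilemma}{Lemma}[section]
\newtheorem{itheorem}[ilemma]{Theorem}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{idefinition}[ilemma]{Definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\cG}{\overline{\Gamma}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\F}{\mathbb F}
\newcommand{\Cent}{\mathbf C}
\newcommand{\Zent}{\mathbf Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\GL}{GL}
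\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Sz}{Sz}

\title{Classifying prime graphs of finite groups\\ with arbitrary composition factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The prime graph of a finite group $G$ joins two prime divisors $r,s$ of $|G|$ when $G$ has an element of order $rs$. For every class $\cT$ of nonabelian simple groups, we classify the prime graphs of the groups whose composition factors are cyclic or lie in $\cT$. The answer is given in terms of the automorphisms and Brauer characters of the members of $\cT$ and their covers. We turn it into an explicit list of graphs for every group $\PSL(2,q)$ whose order has four prime divisors, the family left open by earlier work. We also prove that the chromatic number of any prime graph complement exceeds its clique number by at most one, and that this is sharp. In particular, a triangle-free prime graph complement is $3$-colorable, which answers a question of Maslova.
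\end{abstract}

\section{Introduction}

Let $G$ be a finite group and $\pi(G)$ the set of primes dividing $|G|$. The prime graph, or Gruenberg--Kegel graph, $\Gamma(G)$ has vertex set $\pi(G)$, with $r$ and $s$ joined when $G$ contains an element of order $rs$. We ask which unlabeled graphs arise in this way when the composition factors of $G$ are prescribed. Answers are best stated for the complement $\cG(G)$. The first one is due to Gruber, Keller, Lewis, Naughton and Strasser.

\begin{ilemma}[{\cite[Theorem 2.10]{GKLNS}}]\label{solv}
A graph is the prime graph complement of a solvable group if and only if it is triangle-free and $3$-colorable.
\end{ilemma}

\begin{idefinition}
Let $\cT$ be a class of nonabelian simple groups. A group is \emph{$\cT$-solvable} if all its nonabelian composition factors lie in $\cT$. For $\cT=\{T\}$ we say \emph{$T$-solvable}. A simple group $T$ is $K_n$ if $|\pi(T)|=n$.
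\end{idefinition}

The $K_3$ groups were treated in \cite{A5,K3}. Keller, Pettigrew, Solotko and Zheng \cite{KPSZ} classified the prime graphs of $T$-solvable groups for the $K_4$ groups $T$ other than $\Sz(8)$, $\Sz(32)$ and $\PSL(2,q)$. Keller, Martin, Renner, Roca and Yu then treated the two Suzuki groups and $q=32$ in \cite{Suz}. In \cite{Crit} they treated $q=11,16,19,23,25,27,49,81$ and obtained partial results for $q=2^f$. The case $q=13$ is due to Alland, Fridman and Keller; see the account in \cite{Renner}. These papers cover finitely many simple groups, while the family of $K_4$ groups $\PSL(2,q)$ may be infinite.

\medskip
\noindent\textbf{Main result.} We classify the prime graphs of $\cT$-solvable groups for \emph{every} class $\cT$ (Theorem \ref{main}). For every $K_4$ group $T=\PSL(2,q)$ we give the classification in purely graph-theoretic terms (Theorem \ref{K4}).
\medskip

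The general theorem takes as input the prime graphs of the almost simple groups with socle in $\cT$, and the Brauer characters of the covers of the socles. For a given $T$ this is a finite computation, but we do not claim a closed form for all $T$. We compute the required character information for all $\PSL(2,q)$ with $q\ge11$. Here is a special case of the outcome.

\begin{itheorem}[See Theorem \ref{K4}]
Let $q\in\{31,127,257\}$. A graph $\Delta$ is the prime graph complement of a $\PSL(2,q)$-solvable group if and only if it is triangle-free and $3$-colorable, or it has a set $X=\{a,b,c,d\}$ of four vertices with these properties:
\begin{enumerate}
\item[(1)] $abc$ is a triangle, and the neighborhood of $d$ is $\emptyset$, $\{c\}$ or $\{b,c\}$;
\item[(2)] $a$ and $b$ have no neighbor outside $X$;
\item[(3)] $\Delta\setminus X$ is triangle-free and has a $3$-coloring in which the neighbors of $c$ all have one color.
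\end{enumerate}
\end{itheorem}

Maslova \cite{Maslova} asked whether a prime graph complement can be triangle-free without being $3$-colorable; the question is repeated in \cite[Section 4]{KPSZ}. Gorshkov and Maslova \cite{GM} showed that this cannot happen for almost simple groups. Our methods show that it never happens. Write $\chi$ and $\omega$ for chromatic number and clique number.

\begin{itheorem}[See Section \ref{sec:color}]
Every finite group satisfies $\chi(\cG(G))\le\omega(\cG(G))+1$. Equality occurs for every value $\omega\geq2$.
\end{itheorem}

Several ideas below come from the papers just cited. The three colors $\cO,\cD,\cI$ and the solvable part of our construction go back to \cite{GKLNS}. Attaching modules to a nonsolvable group, and excluding edges by Flavell's theorem, follow \cite{KPSZ}. Brauer characters were brought into the problem in \cite{Suz}. We do not use \cite[Corollary 2.2.6]{KPSZ}, which can fail for Fermat primes (see Section \ref{sec:outlook}). We do use the classification of finite simple groups.

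We fix some notation. Groups are finite, and $\mathrm C_r$ is cyclic of order $r$. Edges, adjacency and neighborhoods $N(v)$ always refer to the \emph{complement} $\cG(G)$. We use freely that if a section of $G$ has an element of order $rs$, then $r-s$ is not an edge. A prime $r\in\pi(G)$ is \emph{thin} if $G$ has no subgroup $\mathrm C_r\times \mathrm C_r$, that is, if the Sylow $r$-subgroups are cyclic or generalized quaternion. Otherwise it is \emph{thick}. A prime $r\in\pi(G)$ is \emph{free} on a nonzero $G$-module $V$ if it differs from the characteristic and no element of order $r$ fixes a nonzero vector. The set of free primes is $F(V)$. Free primes are thin. In a characteristic not dividing the group order, we identify representations with complex ones through their characters.

\section{Prime graphs of general $\cT$-solvable groups}

We first locate the edges of $\cG(G)$ relative to the composition factors. We then describe the edges at a single nonabelian factor by representation theory, and finally we color the graph.

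\subsection{The structure of nonsolvable groups}

Let $G$ be nonsolvable; its composition factors are counted with multiplicity. Let $\sigma$ be the set of primes dividing the order of some nonabelian composition factor, and let $\tau=\pi(G)\setminus\sigma$. For a nonabelian composition factor $T$, let $\sigma_T$ consist of the primes in $\pi(T)$ that divide the order of no other nonabelian composition factor. Put $\sigma_0=\sigma\setminus\bigcup_T\sigma_T$.

\begin{lemma}\label{lowest}
Let $r-s$ be an edge, and let $L/L_0$ be the lowest factor of a chief series whose order is divisible by $r$ or $s$. If $r\nmid|L/L_0|$, then $r$ is thin.
\end{lemma}
\begin{proof}
By the Frattini argument, a Sylow $r$-subgroup of $G/L_0$ normalizes a Sylow $s$-subgroup of $L/L_0$. It acts Frobeniusly, and it is isomorphic to a Sylow $r$-subgroup of $G$.
\end{proof}

\begin{lemma}\label{thin}
Let $r\in\sigma$ be thin.
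\begin{enumerate}
\item[(a)] If $r$ is odd, it divides the order of only one composition factor of $G$.
\item[(b)] If $r=2$, the solvable radical $R$ has nontrivial cyclic Sylow $2$-subgroups and a normal $2$-complement $O(R)$. The group $G/R$ is almost simple, with socle $A_7$ or $\PSL(2,q)$ for an odd $q$. The prime $2$ has no neighbor in $\pi(G/R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Otherwise there is $M\unlhd G$ such that $r$ divides both $|M|$ and $|G/M|$. Let $P$ be a Sylow $r$-subgroup. Then $P\cap M$ lies in the Frattini subgroup of $P$, so $M$ is $r$-nilpotent by Tate's theorem \cite[IV.4.7]{Hup}. Factoring out $O_{r'}(M)$, we may assume $1\neq M\le P$. Now $G/\Cent_G(M)$ is abelian. Every $r'$-element of $\Cent_G(M)$ that normalizes $P$ centralizes it, so $\Cent_G(M)$ is $r$-nilpotent by Burnside's theorem. Thus $G$ is $r$-solvable, a contradiction.

(b) A Sylow $2$-subgroup $Q$ is generalized quaternion. By the Brauer--Suzuki theorem, its image in $G/R$ is a proper noncyclic quotient. So the image is dihedral or a four-group, and $Q\cap R$ is cyclic and nontrivial. Burnside's theorem gives $O(R)$, and the Gorenstein--Walter theorem \cite{GW} describes $G/R$. Finally, $G/O(R)$ has a central involution.
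\end{proof}

\begin{lemma}\label{two}
If $r$ and $s$ divide the orders of two different nonabelian composition factors $T_1$ and $T_2$, then $r-s$ is not an edge. The primes in $\sigma_0$ are thick.
\end{lemma}
\begin{proof}
The second claim follows from Lemma \ref{thin}. Suppose $r-s$ is an edge. By symmetry, and after passing to a quotient, we may assume that $T_1$ is a direct factor of a minimal normal subgroup $L$. Let $B$ be the subgroup that normalizes every simple factor of $L$. As $B/L\Cent_G(L)$ is solvable, $T_2$ occurs in $L$, in $\Cent_G(L)$ or in $G/B$. The first two cases give an element of order $rs$. In the third, $L$ is not simple, so $s\nmid|L|$. Then $s$ is odd, it is thin by Lemma \ref{lowest}, and $s\nmid|B|$ by Lemma \ref{thin}. An element of order $s$ therefore permutes $s$ simple factors cyclically and centralizes a diagonal copy of $T_1$. This is a contradiction.
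\end{proof}

Split $\tau$ into three parts. Let $\tau_\cI$ consist of the thick primes, $\tau_\cO$ of the thin primes $t$ for which $G$ is $t$-nilpotent, and $\tau_\cD$ of the other thin primes.

\begin{lemma}\label{ODI}
The sets $\tau_\cO$, $\tau_\cD$ and $\tau_\cI\cup\sigma_0$ are independent. If $t\in\tau$ is thin, then $G/O_{t'}(G)$ is solvable. Every triangle has at least two vertices in a single set $\sigma_T$.
\end{lemma}
\begin{proof}
Let $t\in\tau$ be thin. Since $G$ is $t$-solvable with cyclic Sylow $t$-subgroups, $G/O_{t'}(G)=P\rtimes K$, where $P$ is a cyclic $t$-group and $K\le\Aut(P)$ is a $t'$-group. If $t\in\tau_\cO$, then $t$ divides $|G/G'|$. If $t\in\tau_\cD$, then $t$ divides $|G'/G''|$. This shows that the first two sets are independent. The third is independent by Lemmas \ref{lowest} and \ref{two}.

For each $s\in\sigma$, the group $G$ has a Hall $(\tau\cup\{s\})$-subgroup \cite[Theorem 6.3.5]{Gor}, and this subgroup is solvable. So a triangle has two vertices in $\sigma$ by Lemma \ref{solv}. They lie in the same $\sigma_T$ by Lemma \ref{two}.
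\end{proof}

\begin{lemma}\label{out}
Let $T$ be nonabelian simple and $T\le A\le\Aut(T)$.
\begin{enumerate}
\item[(a)] Let $t\in\pi(A)\setminus\pi(T)$. Then $T$ is of Lie type over a field of order $q_0^t$, and $t\ge5$ unless $T$ is a Suzuki group. The group $A$ is $t$-nilpotent with cyclic Sylow $t$-subgroups. Its elements of order $t$ are field automorphisms, and their centralizers have order divisible by $2$ and by each prime divisor of the Schur multiplier of $T$.
\item[(b)] The set $\pi(A/T)$ is independent in $\cG(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is standard \cite[Sections 2.5, 4.9, 6.1]{GLS}. In (b) we may assume that $T$ is of Lie type, since otherwise $\Out(T)$ is a $2$-group. Let $d$ be the order of the group of outer diagonal automorphisms, and let $r,s\in\pi(A/T)$ be distinct.

Suppose that $r\nmid 2d$, and that $r\ne3$ if $T$ has type $D_4$ or ${}^3D_4$. Then $A$ contains a field automorphism of order $r$, and its centralizer has order divisible by every prime dividing $2d$. This settles the case $s\mid2d$. If $s\nmid 2d$, use the quotient of $\Out(T)$ by the diagonal automorphisms, in which elements of odd order commute.

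If neither prime is of this kind, there are two possibilities. In the first, $\{r,s\}=\{2,3\}$ and $T$ has type $D_4$, ${}^3D_4$, $E_6$ or ${}^2E_6$; these groups have elements of order $6$. In the second, $T=\PSL^\varepsilon(n,q)$ with $n\ge3$, and $r,s$ divide $2(n,q-\varepsilon)$. Block diagonal matrices then give an element of order $rs$ in $T$, unless $n=3$, $q$ is even and $9\nmid q-\varepsilon$. In that case $|\Out(T)|_3=3$, so $A\ge\PGL^\varepsilon(3,q)\geq\GL^\varepsilon(2,q)$ has an element of order $6$.
\end{proof}

\subsection{Edges at a nonabelian composition factor}\label{sec:edges}

Fix a composition factor $T$ with $\sigma_T\ne\emptyset$. It is a chief factor. Let $R$ be its centralizer, so that $G/R$ is almost simple with socle $T$. All other nonabelian composition factors occur in $R$. Put
\[
Y=\pi(T)\cap\pi(R),\qquad \Phi=\pi(G/R)\setminus(\pi(T)\cup\pi(R)),\qquad Z=\pi(T)\setminus\bigl(Y\cup\pi((G/R)/T)\bigr).
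\]

\begin{lemma}[{Flavell \cite[Theorem A]{Flavell}}]\label{flavell}
Let $x$ have prime order $r$ and act on an $r'$-group $M$. Let $V$ be a faithful completely reducible $M\langle x\rangle$-module in which $x$ fixes no nonzero vector. Then either $[M,x]=1$, or $r$ is a Fermat prime and $[M,x]$ is a nonabelian $2$-group.
\end{lemma}

\begin{proposition}\label{local}
\begin{enumerate}
\item[(a)] $\Phi\subseteq\tau_\cO$, and every prime outside $\pi(T)$ with a neighbor in $\pi(T)$ lies in $\Phi\cup\tau_\cI$.
\item[(b)] Let $\ell\in Y\cup\tau_\cI$ be adjacent to $r\in\pi(T)$. Then $r$ is thin. Moreover, either $r$ is an odd prime in $Z$, or $r=2$ and $\ell\in\tau_\cI$.
\item[(c)] In the situation of (b), $\ell$ has no neighbor in $\Phi$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The inclusion follows from Lemma \ref{out}(a). Let $t\notin\pi(T)$ be adjacent to $r\in\pi(T)$. Then $t\in\tau$ by Lemma \ref{two}. If $t$ is thin, then $T$ occurs in $O_{t'}(G)$. An element of order $t$ in $R$ would then give an element of order $rt$ in a quotient of $G$. Hence $t\in\Phi$.

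(b) If $\ell\in\tau_\cI$, Lemma \ref{lowest} shows that $r$ is thin. If $\ell\in Y$, then $\ell,r\in\sigma_T$. In a chief series through $R$, the lowest factor of order divisible by $\ell$ or $r$ is then abelian, so $\ell$ or $r$ is thin. By Lemma \ref{thin}, a thin prime in $Y$ equals $2$ and has no neighbor in $\pi(T)$. So $r$ is thin here too. The rest follows from Lemma \ref{thin}.

(c) We have $\ell\mid|R|$, by Lemma \ref{out}(a) if $\ell\in\tau_\cI$. Take an abelian chief factor $V$ of characteristic $\ell$ inside $R$, and inside $O(R)$ if $r=2$. Then $r$ is free on $V$. So $r\nmid|\Cent_G(V)|$, and hence $\Cent_G(V)\le R$. Let $x$ have order $t\in\Phi$. The normal subgroup $O_{t'}(G)\langle x\rangle$ acts completely reducibly on $V$, and $[O_{t'}(G),x]$ covers $T$. By Lemma \ref{flavell}, $x$ has a nonzero fixed vector. Thus $\ell-t$ is not an edge.
\end{proof}

We now define the finite families of sets that govern these edges.

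\begin{definition}\label{families}
Let $T$ be nonabelian simple, let $C$ be a set of primes, and let $\ell$ be a prime or $0$. Let $T_C$ be the perfect central extension of $T$ by the Hall $C$-subgroup of its Schur multiplier. Let $\cF_\ell(T,C)$ be the family of all sets $F(V)$, where $V$ is a nonzero representation of $T_C$ over an algebraically closed field of characteristic $\ell$.

Let $W$ be an irreducible $\F_2T$-module with an invariant nondegenerate alternating form. Its \emph{Fermat set} $F^*(W)$ consists of the odd primes $r=2^m+1\in\pi(T)$ such that $\dim[W,x]=2m$ for all $x\in T$ of order $r$. If $2\in C$ and $\ell\ne2$, let $\cF^*_\ell(T,C)$ be the closure under intersection of $\cF_\ell(T,C)$ together with all sets $F^*(W)\setminus\{\ell\}$. Otherwise let $\cF^*_\ell(T,C)=\cF_\ell(T,C)$.
\end{definition}

These families contain $\emptyset$ and are closed under intersection. They can be read off from Brauer character tables.

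We recall the Hall--Higman--Shult computation \cite[V.17.13]{Hup}. Let $U\le\GL(V)$ be absolutely irreducible, in characteristic other than $2$, with $W=U/\Zent(U)$ elementary abelian of order $4^n$. Then $\dim V=2^n$. Let $x\in\GL(V)$ normalize $U$ and have odd prime order $r$ different from the characteristic, with $\dim[W,x]=2m>0$. Then
\begin{equation}\label{HHS}
\text{$x$ has $r$ distinct eigenvalues, unless $r=2^m+1$, when it has $r-1$, each of multiplicity $2^{n-m}$.}
\end{equation}
In the second case, if $\det x=1$, the missing eigenvalue $\zeta$ satisfies $\zeta^{2^{n-m}}=1$, so $\zeta=1$.

\begin{lemma}\label{reduce}
\begin{enumerate}
\item[(a)] For each $W$ as in Definition \ref{families}, some extension $E_W$ of $T$ by a $2$-group has a complex representation whose set of odd free primes is $F^*(W)$.
\item[(b)] Let $H/H_0\cong T$, where $H_0$ lies in the Frattini subgroup of $H$. Let $V$ be a faithful irreducible $H$-module over an algebraically closed field of characteristic $\ell>0$, on which some odd prime $r\in\pi(T)$ is free. Then either $H$ is a perfect central extension of $T$, or $\ell\neq2$, $H_0$ is a nonabelian $2$-group, $\Zent(H)\ne1$, and the set of odd primes in $F(V)$ is $F^*(W)\setminus\{\ell\}$ for some $W$.
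\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $|W|=4^n$. The normalizer of $U=\mathrm C_4\circ2^{1+2n}$ in $\GL(2^n,\mathbb C)$ induces $\Sp(W)$ on $U/\Zent(U)=W$ \cite{Griess}. Let $E_W$ be the derived subgroup of the preimage of $T$. It is finite and has determinant $1$, so it is an extension of $T$ by a $2$-group. Now apply \eqref{HHS}.

(b) Every proper normal subgroup of $H$ lies in the nilpotent group $H_0$. In particular $H$ is perfect. We have $\ell\nmid|H_0|$, and $r\nmid|H_0|$ by Lemma \ref{thin}. Let $x$ have order $r$. By Lemma \ref{flavell}, $x$ centralizes each normal subgroup of $H$ that is abelian or has odd order. All such subgroups are therefore central.

Suppose $H_0\neq\Zent(H)$, and choose a minimal normal subgroup $W=U/\Zent(H)$ of $H/\Zent(H)$ with $U\le H_0$. Then $U$ is nonabelian with center $\Zent(H)$, and $W$ is an elementary abelian $2$-group centralized by $H_0$. So $W$ is a nontrivial irreducible $\F_2T$-module, and commutation is an invariant nondegenerate alternating form on it.

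By Clifford theory $V=V_1\otimes V_2$, where $U$ is irreducible on $V_1$ and $H$ acts projectively on both factors. By \eqref{HHS}, $x$ has at least $r-1$ eigenvalues on $V_1$. It has fewer than $r$ on $V$, so it is scalar on $V_2$. The conjugates of $x$ generate $H$, so $\dim V_2=1$. Thus $\dim V$ is a power of $2$. Since $H$ has determinant $1$, both $\Zent(H)$ and $H_0$ are $2$-groups. The odd free primes are now given by \eqref{HHS}.
\end{proof}

Return to $G$. Let $C$ be the set of isolated vertices in $Y$, together with $2$ if $2$ is thin.

\begin{proposition}\label{nbhd}
Let $\ell\in Y\cup\tau_\cI$ have an odd neighbor in $\pi(T)$. There is $F\in\cF^*_\ell(T,C)$ such that a prime $r\in Z$ is adjacent to $\ell$ if and only if $r\in F$ and $G/R$ has no element of order $r\ell$. If $\ell\in\tau_\cI$, then $F\in\cF_0^*(T,C)$.

If $2$ is thin, the stars may be dropped. If in addition $\ell\nmid|G/R|$, then $2\in F$ exactly when $2$ is adjacent to $\ell$.
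\end{proposition}
\begin{proof}
Let $H$ be minimal among the subgroups of $G$ whose image in $G/R$ is $T$, and let $H_0=H\cap R$. Then $H_0$ lies in the Frattini subgroup of $H$, so $\pi(H)=\pi(T)$ and $\pi(H_0)\subseteq Y$. Also $H$ contains a Sylow $r$-subgroup of $G$ for each $r\in Z$.

The chief factors of $G$ in $R$ of order divisible by $\ell$ are abelian. Extend their scalars to $\overline{\F}_\ell$, restrict to $H$, and let $V$ range over the resulting composition factors. The $\ell$-part of an element of order $r\ell$ either survives in $G/R$ or gives a fixed vector in one of these chief factors. So $r\in Z$ is adjacent to $\ell$ exactly when it is free on every $V$ and $G/R$ has no element of order $r\ell$.

The odd neighbor of $\ell$ is free on every $V$, so Lemma \ref{reduce}(b) applies to $\overline H=H/\Cent_H(V)$. Let $c$ be a prime dividing $|\Zent(\overline H)|$. Then $c\in Y$, and $c$ has no neighbor in $\pi(T)$. Either $c=2$ or $c$ divides the Schur multiplier, so $c$ has no neighbor in $\Phi$ by Lemma \ref{out}(a). By Proposition \ref{local}, $c$ is isolated or thin, so $c\in C$. Hence either $\overline H$ is a quotient of $T_C$, or $2\in C$ and $V$ contributes a Fermat set. Let $F$ be the intersection of the corresponding sets. If $\ell\in\tau_\cI$, then $\ell\nmid|H|$, and we may pass to characteristic $0$.

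Suppose $2$ is thin. Then $H$ has generalized quaternion Sylow $2$-subgroups. The Sylow $2$-subgroup of $H_0$ is nontrivial, cyclic and normal in the perfect group $H$. So it is central and is generated by an involution $z$, and no Fermat set occurs. All involutions of $G$ are conjugate to $z$, and $z\notin O(R)$. If $\ell\nmid|G/R|$, it follows that $2-\ell$ is an edge exactly when $z$ acts as $-1$ on every $V$. This says that $2\in F$.
\end{proof}

It remains to show that coprime automorphisms are incompatible with odd free primes. We begin with the smallest groups of Lie type.

\begin{lemma}\label{SL2}
Let $q=p^f\geq11$, and let $V$ be a nontrivial irreducible complex representation of $\SL(2,q)$. An odd prime $r$ is free on $V$ in exactly these cases:
\[
r=q,\ \dim V\in\{q-1,\tfrac{q-1}2\};\qquad r=\tfrac{q+1}2=\dim V+1;\qquad r=q+1=\dim V+1.
\]
\end{lemma}
\begin{proof}
Let $x$ have order $r$. If $r\mid q-1$, then $x$ acts nontrivially on an abelian Sylow $p$-subgroup, so it has a fixed vector by Lemma \ref{flavell}. The prime $p$ is thin only if $q=p$. It is then free exactly on the cuspidal representations, whose degrees are $q-1$ and $(q-1)/2$.

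Let $r\mid q+1$. We sum the character of $V$ over $\langle x\rangle$. Its value at $x$ is $0$ in degrees $q+1$ and $(q+1)/2$, and $-1$ in degrees $q$ and $(q-1)/2$. This gives the last two cases. In degree $q-1$ the value is $-\theta(x)-\theta(x)^{-1}$, where $\theta$ is a linear character of $\mathrm C_{q+1}$ with $\theta^2\ne1$. The sum could vanish only if $\theta(x)=1$ and $2r=q+1$, which would force $\theta^2=1$.
\end{proof}

The first half of the next proof is closely related to Zalesskii's classification \cite{Zal}; we argue directly.

\begin{proposition}\label{coprime}
If $\pi(\Aut(T))\neq\pi(T)$, then no member of any family $\cF_0^*(T,C)$ contains an odd prime.
\end{proposition}
\begin{proof}
Let $t\in\pi(\Aut(T))\setminus\pi(T)$. Then $T$ is of Lie type over a field of order $q=q_0^t$ and characteristic $p$. Let $l$ be the rank of the ambient algebraic group. Unless $T=\Sz(8)$, we have $q\ge32$, and the universal cover $E$ of $T$ is the simply connected group.

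\emph{Step 1: covers.} Suppose that an odd prime $r$ is free on an irreducible complex representation of $E$ with character $\psi$. Let $x$ have order $r$. Then $r$ is thin, $r\ne p$, and
\begin{equation}\label{sum}
\psi(1)\le(r-1)\max_{0<i<r}|\psi(x^i)|.
\end{equation}
Let $d$ be the order of $q$ modulo $r$.

Suppose $T$ is classical. Standard Levi and field extension subgroups show that $E$ contains a quotient of one of the following groups:
\begin{itemize}
\item $\SL(2,q)$ if $d\le2$, or $\SL(2,q^{d/2})$ if $4\mid d$;
\item $\SU(d/2,q)$ if $2<d\equiv2\pmod4$;
\item $\SL(d,q)$ or $\SL(d,q^2)$ if $d\geq3$ is odd.
\end{itemize}
Each has order divisible by $r$. So we may replace $E$ by this group $\SL^\varepsilon(n,Q)$, where $Q=Q_0^t$, $t\ge5$ and $t\nmid n$. If $n=2$, Lemma \ref{SL2} gives a contradiction, since $Q_0+1$ divides $Q+1$ and so none of $Q$, $Q+1$, $(Q+1)/2$ is prime.

If $n$ is odd, each $x^i\neq1$ is regular. Its centralizer is a torus $S$ of order $M=(Q^n-\varepsilon)/(Q-\varepsilon)$ with relative Weyl group of order $n$. By \cite[(7.6.2)]{DL}, $\psi(x^i)=\sum_\theta m_\theta\theta(x^i)$, where the $m_\theta=\langle\psi,R_S^\theta\rangle$ are integers. Orthogonality of Deligne--Lusztig characters gives $\sum m_\theta^2\le n$. Hence $|\psi(x^i)|\le n$. Now $M=M_0M_1$ with $M_0=(Q_0^n-\varepsilon)/(Q_0-\varepsilon)$ and $M_1\ge M_0\ge n$. So $r\le M/n$, and \eqref{sum} gives $\psi(1)\le M-n$. But the least nontrivial degree is $M-1$ \cite{TZ96}.

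For types ${}^2B_2$, ${}^2G_2$, $G_2$, ${}^3D_4$ and ${}^2F_4$, the element $x$ has $r$ distinct eigenvalues by \cite[Theorem 1.1]{TZ22}. For the proper covers of $\Sz(8)$ one reads off a fixed vector from \cite{Atlas}.

Let $T$ have type $F_4$, $E_6$, ${}^2E_6$, $E_7$ or $E_8$. If $x$ lies in a proper parabolic subgroup, it acts nontrivially on the unipotent radical. By Lemma \ref{flavell}, $p=2$ and $r$ is a Fermat prime. Then $d$ is a power of $2$, so $d\mid8$, and $r$ divides the order of the subgroup $\Sp(8,q)\le F_4(q)\le E$. This is the classical case. Otherwise, by the Borel--Tits theorem, $\Cent_E(x)$ is a maximal torus and has order at most $(q+1)^l$. Then \eqref{sum} gives $\psi(1)\le(q+1)^{3l/2}<q^{3l/2+1}$. This contradicts the Landazuri--Seitz bounds \cite{LS}, which exceed $q^{3l/2+1}$ for these types.

\emph{Step 2: Fermat sets.} Suppose $r=2^m+1\in F^*(W)$, and let $x$ have order $r$. Then $r$ is thin by Lemma \ref{reduce}(a).

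Let $p$ be odd, so that $q\ge3^5$. The group $T$ is generated by at most $2l+4$ conjugates of $x$ \cite{GS}, so $\dim W\le2m(2l+4)$. Also $\dim W\ge(q^l-1)/2$ by \cite{LS}, and $r\le(q+1)^l$. Hence $(q^l-1)/2\le2l(2l+4)\log_2(q+1)$, which is false.

Let $p=2$. The order of $2$ modulo $r$ is $2m$, so $x$ is irreducible on $[W,x]$. Thus its eigenvalues other than $1$ are simple, and the degree of the field $\operatorname{End}_T(W)$ divides $2m$, a power of $2$. An absolutely irreducible constituent $W_1$ of $W$ is therefore invariant under the field automorphism $\alpha$ of order $t$. By Steinberg's tensor product theorem,
\[
W_1\cong V\otimes V^\alpha\otimes\dots\otimes V^{\alpha^{t-1}}
\]
for a nontrivial module $V$. By coprime action we may assume that $\alpha$ normalizes $\langle x\rangle$. It then centralizes $x$, because $r-1$ is a power of $2$. So $x$ has the same eigenvalues on all $t$ factors. If $\xi\neq\eta$ are two of them, then $\xi^{t-1}\eta$ and $\xi^{t-2}\eta^2$ are distinct multiple eigenvalues on $W_1$. One of these is not $1$, a contradiction.
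\end{proof}

\subsection{Colorings of $\cG(G)$}\label{sec:color}

We need a theorem of Lewis, Mirzajani, Moghaddamfar, Vasil'ev and Zvezdina \cite{split}. For a simple group $T$, identify the vertices of $\Gamma(T)$ that have the same closed neighborhood in $\Gamma(T)$. The theorem says that the resulting graph is split: its vertex set is the union of a clique and an independent set. So $\cG(T)$ is obtained from a split graph by replacing vertices with independent sets of twins. Split graphs are perfect, and hence every induced subgraph of $\cG(T)$ has $\chi=\omega$.

\begin{theorem}\label{chi}
Every finite group $G$ satisfies $\chi(\cG(G))\le\omega(\cG(G))+1$.
\end{theorem}
\begin{proof}
Let $\omega$ be the clique number. We may assume that $\omega\geq2$ and, by Lemma \ref{solv}, that $G$ is nonsolvable. Take $\omega+1$ colors, three of them named $\cO,\cD,\cI$. Give these three to $\tau_\cO$, $\tau_\cD$ and $\tau_\cI\cup\sigma_0$, using Lemma \ref{ODI}. There are no edges between different sets $\sigma_T$, so we color each nonempty one separately.

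Use the notation of Section \ref{sec:edges}. The neighbors of $\sigma_T$ outside $\sigma_T$ lie in $\Phi\cup\tau_\cI$. The graphs $\cG(G)$ and $\cG(T)$ agree on $Z$, so $Z$ can be colored with any $\omega$ colors. The set $J=\sigma_T\setminus Z$ is independent, by Proposition \ref{local}(b) and Lemma \ref{out}(b).

Suppose $\Phi=\emptyset$. Color $Z$ without using $\cI$. Give the color $\cI$ to the thick primes of $J$; they have no neighbor in $\tau_\cI$. By Lemma \ref{thin}, the only possible thin prime in $J$ is $2$, and its neighbors then lie in $\tau_\cI$. Give it the color $\cO$.

Suppose $\Phi\neq\emptyset$. No odd prime in $Z$ has a neighbor in $\tau_\cI$, by Propositions \ref{nbhd} and \ref{coprime}. If $2\in Z$, it is thick and has none either. So we may color $Z$ without using $\cO$. Give the color $\cO$ to each vertex of $J$ that has no neighbor in $\Phi$. Any other vertex of $J$ lies in $Y$ by Lemma \ref{out}(b), and so has no neighbor in $\pi(T)$ by Proposition \ref{local}(c). Give it the color $\cD$.
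\end{proof}

\begin{corollary}\label{maslova}
If $\cG(G)$ is triangle-free, then it is $3$-colorable, and $\Gamma(G)$ is isomorphic to the prime graph of a solvable group.
\end{corollary}

\begin{proposition}
For each $\omega\ge2$, some prime graph complement has clique number $\omega$ and chromatic number $\omega+1$.
\end{proposition}
\begin{proof}
For $\omega=2$, apply Lemma \ref{solv} to a $5$-cycle. For $\omega\geq3$, put $m=\omega+1$ and $n=3m$, and take a prime $t>2^n$. Let $G=\GL(n,2^t)\rtimes\langle\alpha\rangle$, where $\alpha$ is the field automorphism of order $t$. Note that $t\nmid|\GL(n,2^t)|$.

By Zsigmondy's theorem, choose primes $r_i$ (for $i=2m,2m+2$) and $s_i$ (for $m\le i<n$) modulo which $2$ has order $i$ and $it$, respectively. Then $2^t$ has order $i$ modulo both. Two such primes with indices $i\ne j$ are adjacent exactly when $i+j>n$ and $\operatorname{lcm}(i,j)>n$. Since $\Cent_G(\alpha)=\GL(n,2)\times\langle\alpha\rangle$, the prime $t$ is adjacent to every $s_i$ and to neither $r_i$.

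Thus $t,s_m,r_{2m+2},r_{2m},s_{m+1}$ is an induced $5$-cycle. The $\omega-2$ primes $s_{2m+3},\dots,s_{3m-1}$ form a clique that is completely joined to this cycle. Isolate every other vertex $r$ by taking a direct product with $\mathrm C_r$.
\end{proof}

\section{Classification results}

\subsection{Arbitrary composition factors}

\begin{definition}\label{datum}
Let $T$ be nonabelian simple. A \emph{$T$-datum} is a triple $(A,C,Y)$ with $T\le A\le\Aut(T)$ and $C\subseteq Y\subseteq\pi(T)$. Put $\Phi=\pi(A)\setminus\pi(T)$ and $Z=\pi(T)\setminus(Y\cup\pi(A/T))$. Write $N_A(y)$ for the neighborhood of $y$ in $\cG(A)$. A graph $\Delta$ whose vertex set contains $\pi(A)$ \emph{fits} the datum if the following hold.
\begin{enumerate}
\item[(F1)] $\Delta$ and $\cG(A)$ induce the same graph on $\pi(A)\setminus Y$.
\item[(F2)] The vertices in $C$ are isolated. Each $y\in Y\setminus C$ satisfies $N(y)\subseteq N_A(y)\cap\Phi$, or $N(y)=N_A(y)\cap F\cap Z$ for some $F\in\cF_y^*(T,C)$.
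\item[(F3)] For each vertex $v\notin\pi(A)$, we have $N(v)\cap\pi(T)=F\cap Z$ for some $F\in\cF^*_0(T,C)$. If this set is nonempty, then $v$ has no neighbor in $\Phi$.
\end{enumerate}
Suppose that $T$ is $A_7$ or $\PSL(2,q)$ with $q$ odd, that $|A/T|$ is odd, and that $2\in C$. Then $\Delta$ fits \emph{in the quaternion sense} if these conditions hold with three changes. The stars are dropped, the vertex $2$ is only required to have no neighbor in $\pi(A)$, and $Z$ is replaced by $Z\cup\{2\}$ in (F3).
\end{definition}

\begin{theorem}\label{main}
Let $\cT$ be any class of nonabelian simple groups. An unlabeled graph $\Delta$ is the prime graph complement of a $\cT$-solvable group if and only if there are $k\ge0$, groups $T_1,\dots,T_k\in\cT$ with data $(A_i,C_i,Y_i)$, and an identification of $\bigcup\pi(A_i)$ with a set of vertices of $\Delta$, such that the following hold with $\Pi=\bigcup\pi(T_i)$.
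\begin{enumerate}
\item[(1)] $\Delta$ fits every datum, or $k=1$ and $\Delta$ fits the datum in the quaternion sense.
\item[(2)] $\pi(T_i)\cap\pi(A_j)\subseteq Y_i\cap\pi(T_j)$ whenever $i\ne j$.
\item[(3)] $\Delta\setminus\Pi$ is triangle-free and has a $3$-coloring $\{\cO,\cD,\cI\}$ such that, for each $i$, we have $\Phi_i\subseteq\cO$, and every vertex outside $\pi(A_i)$ with a neighbor in $\pi(T_i)$ lies in $\cI$ (and hence outside $\Pi$).
\end{enumerate}
If $\cT=\{T\}$, one may take $k\le1$.
\end{theorem}

\begin{proof}
We begin with the forward direction. Let $\Delta=\cG(G)$. If $G$ is solvable, take $k=0$. Otherwise let $T_1,\dots,T_k$ be the composition factors $T$ with $\sigma_T\ne\emptyset$. They are pairwise nonisomorphic, which gives the last sentence of the theorem.

For each such $T$, take $R,Y,C,\Phi,Z$ as in Section \ref{sec:edges}. Let $A\unlhd G/R$ be the intersection of the normal $t$-complements for those $t\in\pi(G/R)\setminus\pi(T)$ that divide $|R|$. If $2$ is thin, then $k=1$ and $\Out(T)$ is abelian. In that case we also replace $A/T$ by its odd part, and we verify the fit in the quaternion sense. The sets $\Phi$ and $Z$ agree with those of Definition \ref{datum}. No edge is changed by passing from $G/R$ to $A$, except possibly edges at a thin $2$.

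Condition (F1) holds because no prime in $\pi(A)\setminus Y$ divides $|R|$. Condition (F2) follows from Propositions \ref{local} and \ref{nbhd} and Lemma \ref{thin}(b). For (F3), let $v\notin\pi(A)$ have a neighbor in $\pi(T)$, so that $v\in\tau_\cI$. If $v$ has an odd neighbor there, Propositions \ref{nbhd} and \ref{coprime} show that $\pi(G/R)=\pi(T)$. Then $v\nmid|G/R|$, and Proposition \ref{nbhd} provides $F$. Otherwise $2$ is thin and we take $F=\{2\}$. This set comes from the representation of $T_C$ induced from the faithful character of its central subgroup of order $2$. The last clause of (F3) is Proposition \ref{local}(c).

Condition (2) holds because each $T_i$ occurs in the centralizer of every other $T_j$. For (3), color $\Delta\setminus\Pi$ with $\tau_\cO$, $\tau_\cD$ and $\tau_\cI\cup(\sigma_0\setminus\Pi)$, and apply Lemma \ref{ODI} and Proposition \ref{local}(a).

For the backward direction we construct a group in three steps. We may shrink $A_i$ so that $t^2\nmid|A_i|$ for $t\in\Phi_i$; this does not change $\cG(A_i)$. Put $Y=\bigcup Y_i$ and $C=\bigcup C_i$.

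\emph{Step 1: covers.} We construct an extension $E_i$ of $A_i$ by a $C_i$-group. The preimage $K_i$ of $T_i$ will have the following property: every set $F\cap Z_i$ allowed in (F2) or (F3) is the set of primes in $Z_i$ that are free on some representation of $K_i$ of the corresponding characteristic. In the quaternion case, the same will hold for the sets $F\cap(Z\cup\{2\})$.

We omit the index $i$. In the quaternion case, $A$ is a split extension of $T$ by a group of field automorphisms of odd order. Let $E$ be the corresponding extension of $T_C$. Its Sylow $2$-subgroups are generalized quaternion, and its involution is central. In the other case, let $\widetilde T$ be the fiber product over $T$ of $T_C$ and, if $2\in C$, of all the groups $E_W$ from Lemma \ref{reduce}(a). Embed $A$ in $T\wr(A/T)$ by the Kaloujnine--Krasner theorem, and let $E$ be its preimage in $\widetilde T\wr(A/T)$. A coordinate projection maps $K$ onto $\widetilde T$. So $K$ has the required representations, namely direct sums of representations of $T_C$ and of the groups $E_W$.

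\emph{Step 2: the acting group.} Label the vertices in $\cO\setminus\bigcup\Phi_i$ with new primes, and put $P=\prod_{o\in\cO}\mathrm C_o$. Each $E_i$ maps onto $\prod_{t\in\Phi_i}\mathrm C_t$. Let $E$ be the group of all $(x_1,\dots,x_k,g)\in\prod E_i\times P$ such that the image of each $x_i$ is the $\Phi_i$-component of $g$.

Label the vertices in $\cD$ with new primes $u\equiv1\pmod{|P|}$, and put $U=\prod_{u\in\cD}\mathrm C_u$. Let $\mathrm C_o$ act faithfully on $\mathrm C_u$ if $o-u\in\Delta$, and trivially otherwise. Let $E$ act on $U$ through $P$, and put $L=U\rtimes E$. Each $K_i$ is normal in $L$.

By (F1), (2) and (3), the graphs $\cG(L)$ and $\Delta$ agree on $\pi(L)\setminus Y$. Let $y\in Y\setminus C$. If $y$ has a neighbor in $Z_i$, then $y$ lies in no other $\pi(T_j)$, by (2) and (3). So $\cG(L)$ and $\cG(A_i)$ have the same edges from $y$ to $Z_i$. If $y$ has a neighbor $t\in\bigcup\Phi_i$, then (F2) gives $t\in N_{A_i}(y)\cap\Phi_i$ for every $i$ with $y\in\pi(T_i)$. So $L$ has no element of order $yt$.

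\emph{Step 3: modules.} Label the vertices in $\cI$ with new primes. For each $\ell\in(Y\setminus C)\cup\cI$ we choose an $L$-module $V_\ell$ over a finite field of characteristic $\ell$. We use two facts about a module induced from a normal subgroup $M$. A prime not dividing $|L:M|$ is free on it exactly when it is free on the original module. An element of prime order outside $M$ has a nonzero fixed vector. Note also that the primes in $\pi(T_i)\setminus(Y_i\cup Z_i)$ are thick in $L$ by Lemma \ref{thin}, so they are never free.

If $y\in Y\setminus C$ and $N(y)\subseteq\bigcup\Phi_i$, let $V_y$ be a one-dimensional $P$-module on which exactly the primes in $N(y)$ are free. Otherwise $N(y)=N_{A_i}(y)\cap F\cap Z_i$. We then let $V_y$ be induced from the representation of $K_i$ that corresponds to $F$.

For $v\in\cI$, let $S$ be the set of those $i$ for which $v$ has a neighbor in $\pi(T_i)$. For $i\in S$, let $W_i$ be the representation of $K_i$ that corresponds to (F3). Let $E_v\unlhd E$ consist of the elements with $x_i\in K_i$ for all $i\in S$ and with $g\in\prod_{o\in N(v)\cap\cO}\mathrm C_o$. By the last clause of (F3), $|E:E_v|$ is prime to every $o\in N(v)\cap\cO$. Since $\Delta\setminus\Pi$ is triangle-free, $E_v$ centralizes $\mathrm C_u$ for each $u\in N(v)\cap\cD$. So $UE_v$ has a linear character $\lambda$ that is faithful on these groups $\mathrm C_u$, is trivial on the other factors of $U$, and is given on $E_v$ by a faithful character of $P$. Let $V_v$ be induced from the representation $\lambda\otimes\bigotimes_{i\in S}W_i$ of $UE_v$. Among the primes in $\pi(L)\setminus Y$, together with $2$ in the quaternion case, exactly those in $N(v)$ are free on $V_v$.

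Finally, let
\[
G=\Bigl(\bigl(\textstyle\bigoplus_\ell V_\ell\bigr)\rtimes L\Bigr)\times\prod_{c\in C}\mathrm C_c,
\]
where $\mathrm C_2$ is omitted in the quaternion case. This group is $\cT$-solvable. The direct factors isolate their primes, and no two module characteristics are adjacent. A module characteristic $\ell$ is adjacent to one of the remaining primes $r$ exactly when $r$ is free on $V_\ell$ and $L$ has no element of order $r\ell$. The other edges are those of $\cG(L)$. Hence $\cG(G)=\Delta$.
\end{proof}

\subsection{The groups $\PSL(2,q)$}

Let $T=\PSL(2,q)$ with $q=p^f\ge11$. For $0\le\lambda<q$, write $\lambda=\sum\lambda_ip^i$ in base $p$. The \emph{weights} of $\lambda$ are the integers $\sum\mu_ip^i$ with $|\mu_i|\le\lambda_i$ and $\mu_i\equiv\lambda_i\pmod 2$. Let $F_\lambda$ be the set of odd prime divisors of $q^2-1$ that divide no weight of $\lambda$, together with $2$ if $p$ and $\lambda$ are both odd. For a list of integers, let $\langle\,\cdots\rangle$ denote the set of odd primes in the list.

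\begin{proposition}\label{data}
\begin{enumerate}
\item[(a)] If $q$ is even, then $\cF_0(T,C)=\{\emptyset,\langle q+1\rangle\}$. If $q$ is odd and $2\notin C$, then $\cF_0(T,C)=\{\emptyset,\langle q\rangle\}$. If $q$ is odd and $2\in C$, the family contains in addition $\{2\}$, $\{2\}\cup\langle q\rangle$ and $\{2\}\cup\langle q,\frac{q+1}2\rangle$.
\item[(b)] For a prime $\ell\ne p$, we have $\cF_\ell(T,C)=\{F\setminus\{\ell\}:F\in\cF_0(T,C\cup\{\ell\})\}$.
\item[(c)] $\cF_p(T,C)$ consists of the intersections of the sets $F_\lambda$, where $\lambda$ must be even if $p$ is odd and $2\notin C$.
\item[(d)] Every Fermat set lies in $\cF_0(T,\emptyset)$, with one exception. If $q=4^m$ and $2^m+1$ is prime, then $\langle2^m+1,q+1\rangle$ is also a Fermat set.
\end{enumerate}
\end{proposition}
\begin{proof}
For odd $q$, the prime $2$ is free exactly on the faithful irreducible representations of $\SL(2,q)$. Those of degree $(q-1)/2$ are faithful exactly when $q\equiv1\pmod4$. There are both faithful and unfaithful ones of degrees $q\pm1$. So (a) follows from Lemma \ref{SL2}. Part (b) holds because every irreducible $\ell$-modular Brauer character of $\SL(2,q)$ lifts to an ordinary character \cite[Chapter 9]{Bon}. In characteristic $p$, the irreducible modules are the twisted tensor products indexed by $0\le\lambda<q$. On such a module, $\operatorname{diag}(\zeta,\zeta^{-1})$ has the eigenvalues $\zeta^\mu$, where $\mu$ runs over the weights. This gives (c).

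For (d), let $r=2^m+1\in F^*(W)$. Two conjugates of an element of order $r$ generate $T$ \cite[Lemma 3.1]{GS}, so $\dim W\le4m$.

If $q$ is odd, then $\dim W\ge(q-1)/2$ and $r\le q$. This leaves $(q,r)=(11,5)$ and $(17,17)$. The first is impossible because $11\nmid|\GL(8,2)|$. The second gives the set $\langle q\rangle$.

Let $q=2^f$, and let $e$ be the degree of $\operatorname{End}_T(W)$. An absolutely irreducible constituent of $W$ has at least $f/e$ tensor factors, so $\dim W\ge e2^{f/e}\ge2f$. Also $m\mid f$. Hence $f=m$ or $f=2m$. If $f=m$, then $r=q+1$. If $f=2m$, then $\dim W=2f$, so $W$ is the natural module or the four-dimensional orthogonal module over $\F_{2^m}$. On the natural module, $\dim[W,x]=4m$ for $x$ of order $r$. On the orthogonal module, $\dim[W,x]=2m$ for such $x$, while the elements of order $q+1$ fix no nonzero vector. This gives the stated set.
\end{proof}

\subsection{The $K_4$ groups $\PSL(2,q)$}

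By \cite{BCM,HL}, if $\PSL(2,q)$ is a $K_4$ group, then one of the following holds:
\begin{itemize}
\item $q\geq11$ is prime, or $q\in\{16,25,27,49,81,243\}$;
\item $q=2^f$, where $f\ge5$ and $q-1$ are prime;
\item $q=3^f$, where $f\geq7$ and $(q-1)/2$ are prime.
\end{itemize}

Let $X=\{a,b,c,d\}$. We write subsets of $X$ as words. Let $\Lambda_i$ be the graph on $X$ whose edges are the first $i$ of
\[
bc,\quad ac,\quad ab,\quad cd,\quad bd.
\]
We also need some graphs on $X\cup\{t\}$. For $S\subseteq\{b,c\}$ and $S'\subseteq\{a,c\}$, let $M(S,S')$ consist of the triangle $bct$, the edges from $a$ to $S$, and the edges from $d$ to $S'$. Let $M_1$ consist of the triangle $acd$ and the edge $ct$. Let $M_2$ be $M_1$ together with the edge $bt$.

\begin{definition}
A graph $\Delta$ has the \emph{pattern} $[\Lambda;S_1,\dots,S_n]$ if it contains $\Lambda$ as an induced subgraph so that the following hold. The graph $\Delta\setminus X$ is triangle-free and has a $3$-coloring $\{\cO,\cD,\cI\}$, with $t\in\cO$ if $t$ is present. Every vertex $v\notin\Lambda$ with a neighbor in $X$ lies in $\cI$, and its set of neighbors in $\Lambda$ is one of $S_1,\dots,S_n$. For $n=0$ we write $[\Lambda]$.
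\end{definition}

\begin{theorem}\label{K4}
Let $T=\PSL(2,q)$ be a $K_4$ group. Put $\mathcal S=\{\emptyset,c,bc\}$ if $q\neq243$, and $\mathcal S=\{\emptyset,b,bc\}$ if $q=243$. A graph is the prime graph complement of a $T$-solvable group if and only if it is triangle-free and $3$-colorable, or it has a pattern from a row below that applies to $q$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}\hline
1 & all $q$ & $[\Lambda_3]$, $[\Lambda_4]$, $[\Lambda_5]$\\
2 & $q$ prime or $q=16$ & $[\Lambda_3;c]$, $[\Lambda_4;c]$, $[\Lambda_5;c]$\\
3 & $q$ prime, neither of $q\pm1$ a power of $2$ & $[\Lambda_3;c,d,cd]$\\
4 & $q$ and $(q+1)/2$ prime & $[\Lambda_i;c,bc]$, $[\Lambda_i;c,d,cd,bcd]$ for $i=1,2,3$\\
5 & $q=16$ & $[\Lambda_1;c,bc]$, $[\Lambda_2;c,bc]$\\
6 & $q=25$ or $81$ & $[\Lambda_3;c]$, $[\Lambda_3;d,cd]$\\
7 & $q=49$, or $q=3^f$ with $f$ odd & $[\Lambda_3;d]$\\
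8 & $q=2^f$ or $3^f$ with $f\ge5$ & $[M_1]$, $[M_2]$, $[M(bc,ac)]$,\\
  & & $[M(S,c)]$, $[M(S,\emptyset)]$ for $S\in\mathcal S$\\
9 & $q=3^f$ with $f\ge5$ & $[M(bc,a)]$, $[M(S,\emptyset);d]$ for $S\in\mathcal S$\\\hline
\end{tabular}
\end{center}
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Corollary \ref{maslova}, it suffices to find the graphs that contain a triangle and satisfy Theorem \ref{main} with $k=1$. We use Proposition \ref{data} throughout. Every triangle has two vertices in $\pi(T)$. The graph $\cG(T)$ is complete tripartite. Its parts are $\{p\}$ and the sets of prime divisors of $(q-1)/(2,q-1)$ and of $(q+1)/(2,q-1)$. So $\cG(T)\cong\Lambda_5$.

\textbf{Case 1:} $\Phi=\emptyset$ and $2\notin C$. If $q$ is neither prime nor $16$, no edge leaves $\pi(T)$. The graph induced on $\pi(T)$ is a subgraph of $\Lambda_5$ with a triangle, which gives row 1. We obtain $\Lambda_5$ from $A=T$ and $Y=\emptyset$, and $\Lambda_3$ by isolating a vertex of degree two. We obtain $\Lambda_4$ from $A=\PGL(2,q)$ if $q$ is odd, and from $Y=\{2\}$ with the set $F_3$ if $q$ is even.

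If $q$ is prime put $c=q$, and if $q=16$ put $c=17$. Then $\cF_0(T,C)=\{\emptyset,\{c\}\}$ and $\cF_c(T,C)=\{\emptyset\}$. For $y\ne c$, every nonempty member of $\cF_y(T,C)$ contains $c$. Also $c$ has degree three in every $\cG(A)$. So a triangle forces $c\notin Y$, and every other nonisolated vertex of $\pi(T)$ is adjacent to $c$. This gives row 2, which includes row 1. These patterns are realized with $A=T$, by taking $Y=\emptyset$ or by putting a vertex of degree two into $Y$ with $F=\emptyset$ or $F=\{c\}$.

\textbf{Case 2:} $\Phi=\emptyset$ and $2\in C$. Put $d=2$; it has no neighbor in $\pi(T)$.

Suppose that the condition in neither row 4 nor row 5 holds. Then each member of $\cF_0^*(T,C)$ contains at most one odd prime, which we call $c$. So the only possible triangle is $\pi(T)\setminus\{2\}$. This is a triangle of $\cG(T)$ unless $q$ is even or $q$ is a prime next to a power of $2$. Reading off $\cF_0(T,C)$ for both kinds of fit gives rows 3, 6 and 7, or special cases of them. These rows are realized with $A=T$ and $Y=C=\{2\}$.

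Suppose that $c=q$ and $b=(q+1)/2$ are prime, and put $a=3$. If $b,c\notin Y$, then $bc$ is an edge. The neighborhood of $a$ is $\emptyset$, $\{c\}$ or $\{b,c\}$, and all three occur. The two kinds of fit then give row 4. If $b\in Y$, then $N(b)\subseteq\{c\}$ and there is no triangle. If $c\in Y$, the only possible triangle is $abc$, and only $b$ and $d$ can have neighbors outside $X$. After exchanging $b$ and $c$, this is a special case of row 4.

For $q=16$, put $(a,b,c)=(3,5,17)$. Then $ab$ is not an edge, and $\cF_0^*(T,C)=\{\emptyset,\{c\},\{b,c\}\}$. A triangle must consist of $b$, $c$ and an outside vertex, so $b,c\notin Y$. The vertex $a$ is isolated or adjacent only to $c$, and both occur. This gives row 5.

\textbf{Case 3:} $\Phi\ne\emptyset$. Then $q=p^t$, where $p\in\{2,3\}$ and $t\ge5$ is prime, and $\Phi=\{t\}$. Put $a=p$, and let $d$ be the other element of $\{2,3\}$. Let $b\mid q+1$ and $c\mid q-1$ be the remaining primes of $\pi(T)$. Then $\cG(T.t)=M(bc,ac)$. The only other choice is $p=3$ and $A=\Aut(T)$, with graph $M(bc,a)$.

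By Proposition \ref{data}, a vertex $y\in Y\setminus\{a\}$ has no neighbor in $X$, and it can be adjacent to $t$ only if $y\in\{b,c\}$. No vertex outside $\pi(A)$ has a neighbor in $X$, except that the quaternion fit (with $p=3$) allows the set $\{d\}$. If $c\in Y$, there is no triangle. If $b\in Y$, the only possible triangle is $acd$, and we get $[M_1]$ and $[M_2]$. Now let $b,c\notin Y$. It remains to find the possible neighborhoods of $a$ when $a\in Y$.

Let $p=2$, so that $c=q-1$. If $\lambda$ has one nonzero digit, then $F_\lambda=\{b,c,d\}$. If it has more, then $3$ divides a weight. The prime $c$ divides a weight only for $\lambda=0$ and $\lambda=q-1$, and then $F_\lambda=\emptyset$. Moreover, $F_3=\{b,c\}$ and $F_b=\{c\}$. So the possible sets are $\emptyset$, $\{c\}$, $\{b,c\}$ and $\{b,c,d\}$. Taking $d\in Y$ or $d\notin Y$ gives row 8.

Let $p=3$. If $a\notin Y$, we get $M(bc,ac)$, $M(bc,a)$ and $M(bc,\emptyset)$. If $a\in Y$, we get $M(S,c)$ or $M(S,\emptyset)$, where $S=N(a)\subseteq\{b,c\}$. In the first case $2\notin C$, so only even $\lambda$ are allowed. We claim that even $\lambda$ give exactly the sets in $\mathcal S$. Since $M(b,\emptyset)\cong M(c,\emptyset)$, odd $\lambda$ then add nothing new, and rows 8 and 9 follow.

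For even $\lambda$ all weights are even. The weight $0$ occurs exactly when all digits of $\lambda$ are even. We have $F_0=\emptyset$ and $F_4=\{b,c\}$.

Suppose $q\ne243$, so that $c=(q-1)/2$. An even weight divisible by $c$ is $0$ or $\pm(q-1)$. In both cases $0$ is a weight, so $F_\lambda=\emptyset$. Thus $\{b\}$ does not occur. On the other hand, $\lambda=(q+1)/2$ has digits $(2,1,\dots,1)$ and gives $\{c\}$.

Suppose $q=243$, so that $b=61$ and $c=11$. Here $F_{22}=\{b\}$. We must show that if $61$ divides a weight of an even $\lambda$, then $11$ divides one too. We may assume that $0$ is not a weight, so that $122$ is one. Solving $122=\sum\mu_i3^i$ digit by digit shows that every $\mu_i$ is nonzero. So the digits of $\lambda$ are $1$ or $2$, and two or four of them equal $1$. A cyclic shift of the digits does not change $F_\lambda$. We may therefore assume that the digits are $(1,1,2,2,2)$, $(1,2,1,2,2)$ or $(1,1,1,1,2)$. These have the weights $1+3+18=22$, $1+9-54=-44$ and $1+3-9+27=22$, respectively. This proves the claim.
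\end{proof}

\section{Outlook}\label{sec:outlook}

Fermat sets cannot be left out of Theorem \ref{main}. Let $T=\PSL(2,16)$. Its Schur multiplier is trivial, and elements of order $5$ have fixed vectors in all its complex representations. Nevertheless, by Proposition \ref{data}(d) and Lemma \ref{reduce}(a), both $5$ and $17$ are free on a $16$-dimensional representation of an extension of $T$ by a $2$-group. Reducing modulo a prime $\ell\nmid|T|$ and forming the semidirect product gives the triangle $\{5,17,\ell\}$. So \cite[Corollary 2.2.6]{KPSZ}, which is also quoted in \cite{Crit}, fails for $r=5$; it would exclude row 5 of Theorem \ref{K4}. We have not rechecked every earlier case that relies on that corollary. Theorem \ref{main} covers those groups independently.

It was conjectured in \cite[Section 4]{KPSZ} that allowing several nonisomorphic $K_4$ composition factors produces no new graphs. This is not so. The prime graph complement of
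\[
\Aut(\PSL(2,2^5))\times\Aut(\PSL(2,2^7))\times\Aut(\PSL(2,2^{13}))
\]
contains the three disjoint triangles $\{5,11,31\}$, $\{7,43,127\}$ and $\{13,2731,8191\}$. By Lemma \ref{ODI}, a $T$-solvable group with $|\pi(T)|\le4$ has at most two disjoint triangles.

What remains is a problem about simple groups alone, namely to find the families $\cF^*_\ell(T,C)$ in closed form. For groups of Lie type in their defining characteristic, this asks which primes divide no weight in the sense of Proposition \ref{data}(c), or of its analogue in higher rank. The case $q=243$ shows that the answer can depend on arithmetic coincidences.

\end{document}
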